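\documentclass[11pt,oneside,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}

\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\const}{\mathop{\rm const}\nolimits}
\newcommand{\ve}{\varepsilon}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{remark}{Remark}
}

\begin{document}

\par\noindent {\LARGE\bf
A short proof of the complete group classification\\ of a class of nonlinear wave equations
\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{145mm}{\small
The group classification problem for the nonlinear wave equations $u_{tt}=f(x,u_x)u_{xx}+g(x,u_x)$
was solved by Bihlo, Dos Santos Cardoso-Bihlo and Popovych [arXiv:1106.4801],
who partitioned the class and classified subalgebras of its infinite-dimensional equivalence algebra.
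We give a short self-contained proof of this classification, up to both usual and general point equivalence.
The two equivalences are shown to coincide by freezing the time variable in an admissible transformation.
Lists of two- and three-dimensional subalgebras are replaced by a solvability argument:
apart from an elementary Abelian case, the symmetries induced by the equivalence group have, modulo the kernel,
a one-dimensional ideal, and straightening this ideal makes all of them affine in~$x$.
The proof also shows that three of the twenty-two cases contain an essential constant
that is missing from the original list.
}\par\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The systematic study of Lie symmetries of equations of the form
\begin{equation}\label{eq:Class}
u_{tt}=f(x,u_x)u_{xx}+g(x,u_x),\qquad f\ne0,\quad (f_{u_x},g_{u_xu_x})\ne(0,0),
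\end{equation}
goes back to Ibragimov, Torrisi and Valenti~\cite{ibra91},
who found the one-dimensional symmetry extensions arising from a finite-dimensional part of the equivalence algebra.
The last inequality in~\eqref{eq:Class} excludes linear equations.
A larger part of the equivalence algebra was treated in~\cite{hari93},
the subclass with $f_x=g_x=0$ in~\cite{gand04}, and related first-order systems in~\cite{ibra00,khab09}.

The complete group classification is due to Bihlo, Dos Santos Cardoso-Bihlo and Popovych \cite[Theorem~5]{bihl12}.
(Our references to this paper are to its arXiv text.)
Their proof analyzes the determining equations for finite transformations and those for Lie symmetries separately.
It singles out an exceptional subclass and computes the symmetries and the admissible transformations of this subclass.
For the other equations, it lists candidate extensions of dimensions one, two and three in the equivalence algebra
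and tests them against the determining equations.
Later papers revisited the equivalence group of the class~\cite{bihl15}
and developed the algebraic method for other wave equations~\cite{boyk21,vane20},
but we know of no other proof of the classification.

The purpose of the present paper is to give a simpler proof. It rests on three observations.
\begin{enumerate}\itemsep=0ex
\item
Fixing~$t$ in the transformation rule for $(f,g)$ under an admissible transformation
gives the rule for an equivalence transformation.
Hence the exceptional transformations need not be found.
\item
The commutator of~$\p_t$ with a symmetry that is not induced by the equivalence group is a particular scaling.
Hence the exceptional cases can be read off from the other ones.
\item
Modulo the kernel, the symmetries that scale neither~$t$ nor~$u$ form a solvable ideal.
If it is nonzero, the last nonzero term of its derived series is spanned by a single vector field.
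Once this field is straightened, only two first-order ordinary differential equations remain.
\end{enumerate}

The statement in~\cite{bihl12} needs a correction.
In its Cases~12, 15 and~17 a constant is normalized although no point transformation can do this.
We prove the theorem with these constants restored and show in Remark~\ref{rem:Correction} that they are essential.
The numbering of the cases and all the symmetry algebras are the same as in~\cite{bihl12}.

No result on the class~\eqref{eq:Class} is assumed, but several steps have predecessors.
Lemmas~\ref{lem:Basic}(ii), \ref{lem:OneField} and~\ref{lem:Abelian} are versions of
Lemmas~2, 4 and the first part of Lemma~5 of~\cite{bihl12}.
The comparison of two quotients in Step~2 of Lemma~\ref{lem:Adm} is adapted from Section~9 of that paper,
and a form of the system~\eqref{eq:ODEs} occurs in its Section~11.
General results in the spirit of Steps~1 and~2 were obtained in~\cite{king98}.
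Commutators of symmetries were used to bound dimensions in~\cite{khab09},
and projections to vector fields on the line were used to shorten a classification in~\cite{boyk21}.
Counting the possible coefficients~$\zeta$ in~\eqref{eq:ODEs} is an elementary instance of furcate splitting~\cite{niki01}.

All functions are real and smooth.
We write $v=u_x$, and a prime denotes the derivative of a function of one variable.
As in~\cite{bihl12}, the problem is local.
An equation is considered on a rectangle in the $(x,v)$-plane which we are free to shrink,
so that normal forms are valid near each point of an open dense set.
In particular, we assume that either $f_v$ vanishes nowhere, or $f_v\equiv0$ and $g_{vv}$ vanishes nowhere.

The paper is organized as follows.
Point transformations within the class are studied in Section~\ref{sec:Adm},
and their consequences for Lie symmetries are drawn in Section~\ref{sec:DetEqs}.
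Section~\ref{sec:Regular} contains the solvability argument and the construction of the invariant equations.
The classification theorem is stated and its proof is completed in Section~\ref{sec:Result}.
In Section~\ref{sec:Conclusion} we compare the two proofs.

\section{Admissible transformations and equivalence group}\label{sec:Adm}

Let $\mathcal L$ and $\tilde{\mathcal L}$ be equations from the class~\eqref{eq:Class}
with arbitrary elements $(f,g)$ and $(\tilde f,\tilde g)$.
A point transformation of $(t,x,u)$ mapping $\mathcal L$ to $\tilde{\mathcal L}$ is called \emph{admissible}.
The transformations that are admissible for every~$\mathcal L$, extended to $(v,f,g)$,
form the \emph{equivalence group}~$G^\sim$.
The class is \emph{semi-normalized} if any two of its equations that are related by a point transformation
are also related by an element of~$G^\sim$. See~\cite{bihl12,popo10} for these notions.

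\begin{lemma}\label{lem:Adm}
Every admissible transformation has the form
\begin{equation}\label{eq:AdmForm}
\tilde t=T(t),\quad \tilde x=\varphi(x),\quad \tilde u=\frac{ku+w(t,x)}{r(t)},\qquad r:=|T'|^{-1/2},
\end{equation}
where $k$ is a nonzero constant, $r''=0$ and $w_{ttx}=0$.
Moreover, $f_v\equiv0$ implies $r'=0$, and $r'=0$ implies $w_{tx}=w_{ttt}=0$.
A transformation~\eqref{eq:AdmForm} with $r''=0$ maps $\mathcal L$ to $\tilde{\mathcal L}$
if and only if, identically in $(t,x,v)$,
\begin{equation}\label{eq:AdmRule}
\tilde f=r^4\varphi'^2f,\quad \tilde g=r^3(kg+w_{tt})-r^4\varphi'\tilde v_xf,
\qquad\text{where}\quad \tilde v=\frac{kv+w_x}{r\varphi'}.
\end{equation}
Here $\tilde v_x$ is the partial derivative at fixed~$t$ and~$v$.
\end{lemma}

\begin{proof}
Let $\tilde t=T$, $\tilde x=X$, $\tilde u=U$ be admissible, with $T$, $X$ and~$U$ depending on $(t,x,u)$.
Put $\Box=\DD_t^2-f\DD_x^2$ and $M=(\DD_tT)^2-f(\DD_xT)^2$, where $\DD_t$ and~$\DD_x$ are the total derivatives.
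On~$\mathcal L$ we have
\[
\Box U=U_{tt}+2U_{tu}u_t+U_{uu}u_t^2-f(U_{xx}+2U_{xu}v+U_{uu}v^2)+gU_u,
\]
and similarly for~$T$ and~$X$.
We apply~$\Box$ to the identity $\tilde u(T,X)=U$, eliminate $\tilde u_{\tilde t\tilde t}$ by means of~$\tilde{\mathcal L}$
and split with respect to $\tilde u_{\tilde t\tilde x}$ and $\tilde u_{\tilde x\tilde x}$:
\begin{gather}
(T_t+T_uu_t)(X_t+X_uu_t)=f(T_x+T_uv)(X_x+X_uv),\label{eq:A}\\
M\tilde f=f(\DD_xX)^2-(\DD_tX)^2,\label{eq:B}\\
M\tilde g=\Box U-\tilde u_{\tilde t}\,\Box T-\tilde v\,\Box X.\label{eq:C}
\end{gather}

\emph{Step 1: $T_u=X_u=0$.}
The right-hand side of~\eqref{eq:A} does not involve~$u_t$.
At a point where $T_u\ne0$ this forces $X_t=X_u=0$, and then \eqref{eq:A} gives $X_x=0$,
so that the transformation is degenerate.
Hence $T_u=0$, and $X_u=0$ by symmetry.
It follows that $U_u\ne0$, $J:=T_tX_x-T_xX_t\ne0$ and
\[
U_t+U_uu_t=T_t\tilde u_{\tilde t}+X_t\tilde v,\qquad U_x+U_uv=T_x\tilde u_{\tilde t}+X_x\tilde v.
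\]

\emph{Step 2: $T_x=X_t=0$.}
Suppose that $T_x\ne0$. Then $(t,x,u,v,\tilde v)$ are coordinates on the first-order jet space.
In these coordinates $\tilde u_{\tilde t}$ and~$u_t$ are affine in $(v,\tilde v)$,
with $\p u_t/\p v=T_t/T_x$ and $\p u_t/\p\tilde v=-J/(T_xU_u)$.
The $v$-derivatives of~\eqref{eq:A} and~\eqref{eq:B} give $f_vX_x=0$ and $f_v(\tilde fT_x^2+X_x^2)=0$.
Thus $f_v=0$, and therefore $g_{vv}\ne0$.
The second derivatives of~\eqref{eq:C} with respect to~$v$ and with respect to~$\tilde v$ now yield
\[
T_x^2g_{vv}=-2M\frac{U_{uu}}{U_u},\qquad MT_x^2\tilde g_{\tilde v\tilde v}=2J^2\frac{U_{uu}}{U_u^2}.
\]
By the first equation $MU_{uu}\ne0$.
Both $U_{uu}/U_u$ and $U_{uu}/U_u^2$ are then independent of~$u$, and so is their ratio~$U_u$.
This contradicts $U_{uu}\ne0$.
Hence $T=T(t)$, and \eqref{eq:A} gives $X=\varphi(x)$.

\emph{Step 3: dependence on~$u$.}
Now $\tilde v$ does not involve~$u_t$.
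The coefficients of $u_t^2$ and~$u_t$ in~\eqref{eq:C} give $U_{uu}=0$ and $2U_{tu}=U_uT''/T'$,
that is, $U=(k(x)u+w(t,x))/r$.
As a function of~$u$, the variable~$\tilde v$ is affine with slope $k'/(r\varphi')$,
whereas $\tilde f$ is constant by~\eqref{eq:B} and $\tilde g$ is affine by~\eqref{eq:C}.
Hence $k'\tilde f_{\tilde v}=k'\tilde g_{\tilde v\tilde v}=0$, and $k'=0$ since $\tilde{\mathcal L}$ is nonlinear.
We have $U_{tt}-U_tT''/T'=(w_{tt}-r''U)/r$ and $U_{xx}-\varphi''\tilde v=\varphi'\tilde v_x$.
Therefore \eqref{eq:B} and~\eqref{eq:C} become~\eqref{eq:AdmRule}, with the additional term $-r^3r''U$ in~$\tilde g$.
No other term involves~$u$, and so $r''=0$.
Read backwards, the computation shows that \eqref{eq:AdmRule} is also sufficient.

\emph{Step 4: dependence on~$t$.}
The vector field $Y=kr\p_t+(kr'v+r'w_x-rw_{tx})\p_v$ annihilates $x$ and~$\tilde v$, and hence $\tilde f$ and~$\tilde g$.
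By~\eqref{eq:AdmRule}, the equation $Y\tilde f=0$ reads
\[
4kr'f+(kr'v+r'w_x-rw_{tx})f_v=0.
\]
If $f_v\ne0$, its $t$-derivative gives $w_{ttx}=0$, and for $r'=0$ the equation itself gives $w_{tx}=0$.
If $f_v\equiv0$, it gives $r'=0$.
The $v$-derivative of the formula for~$\tilde g$ then shows that $g_v$ is a function of $(x,\tilde v)$.
Hence $0=Yg_v=-rw_{tx}g_{vv}$, and again $w_{tx}=0$.
Finally, for $r'=w_{tx}=0$ the equation $Y\tilde g=0$ reduces to $w_{ttt}=0$.
\end{proof}

\begin{theorem}\label{thm:Equiv}
The group~$G^\sim$ is formed by the transformations
\begin{equation}\label{eq:Equiv}
\begin{split}
&\tilde t=c_1t+c_0,\quad \tilde x=\varphi(x),\quad \tilde u=c_2u+c_4t^2+c_3t+\psi(x),\\
&\tilde v=\frac{c_2v+\psi'}{\varphi'},\quad \tilde f=\frac{\varphi'^2}{c_1^2}f,\quad
\tilde g=\frac{c_2g+2c_4-\varphi'\tilde v_xf}{c_1^2},
\end{split}
\end{equation}
where $c_1c_2\varphi'\ne0$. The class~\eqref{eq:Class} is semi-normalized.
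\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Adm}, the admissible transformations with $r'=0$ are those of the form~\eqref{eq:Equiv}.
They apply to every equation of the class, and no others apply to equations with $f_v\equiv0$.
Hence they form~$G^\sim$.

Let now any admissible transformation map $\mathcal L$ to $\tilde{\mathcal L}$.
Fix a value $t=t_0$, keep~$\varphi$, and put
\[
c_1=\frac1{r(t_0)^2},\quad c_2=\frac k{r(t_0)},\quad \psi=\frac{w(t_0,x)}{r(t_0)},\quad
c_4=\frac{w_{tt}(t_0,x)}{2r(t_0)}.
\]
Here $c_4$ is a constant because $w_{ttx}=0$.
At $t=t_0$ the identities~\eqref{eq:AdmRule} coincide with the second line of~\eqref{eq:Equiv}.
Thus an element of~$G^\sim$ maps $\mathcal L$ to $\tilde{\mathcal L}$.
\end{proof}

From now on, the word ``equivalent'' can be read in either sense.

\section{Determining equations for Lie symmetries}\label{sec:DetEqs}

The flow of a Lie symmetry consists of admissible transformations.
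Differentiating~\eqref{eq:AdmForm} at the identity, we see that every Lie symmetry has the form
\[
\tau(t)\p_t+\xi(x)\p_x+\big((\tfrac12\tau'+b_0)u+\eta(t,x)\big)\p_u,\qquad \tau'''=0,\quad b_0=\const.
\]
Adapting the terminology of~\cite{vane20}, we call it \emph{regular} if $\tau''=0$ and \emph{singular} otherwise.
The regular symmetries form a subalgebra of codimension at most one in the maximal Lie invariance algebra.
This subalgebra always contains $\mathfrak g^\cap:=\langle\p_t,\p_u,t\p_u\rangle$.
The flow of a regular symmetry has $r'=0$ and is therefore of the form~\eqref{eq:Equiv}.
Modulo~$\mathfrak g^\cap$, its generator is
\begin{equation}\label{eq:Q}
Q=at\p_t+\xi(x)\p_x+\big(bu+ct^2+\chi(x)\big)\p_u,\qquad a,b,c=\const.
\end{equation}
The components of the prolongation of~$Q$ along $v$, $u_{tt}$ and~$u_{xx}$ are
\[
\zeta:=(b-\xi')v+\chi',\qquad (b-2a)u_{tt}+2c,\qquad (b-2\xi')u_{xx}+\zeta_x.
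\]
By the infinitesimal invariance criterion~\cite{olve93}, $Q$ is a symmetry if and only if
\begin{equation}\label{eq:Det}
\xi f_x+\zeta f_v=2(\xi'-a)f,\qquad \xi g_x+\zeta g_v=(b-2a)g-\zeta_xf+2c.
\end{equation}
A symmetry common to all equations of the class is regular by Lemma~\ref{lem:Adm}.
Varying~$f$ and~$g$ in~\eqref{eq:Det} then gives $\xi=\zeta=0$ and $a=b=c=0$.
Hence $\mathfrak g^\cap$ is the \emph{kernel algebra} of the class.

For a fixed equation, let $\hh$ be the quotient of the algebra of regular symmetries by its ideal~$\mathfrak g^\cap$.
We represent elements of~$\hh$ by vector fields~\eqref{eq:Q}, with $\chi$ taken modulo constants.
Equivalence transformations preserve $\mathfrak g^\cap$, the numbers $a$ and~$b$, and the property $\xi\equiv0$.

\begin{lemma}\label{lem:Basic}
{\rm(i)} An element $Q\in\hh$ is determined by $a$, $b$, $c$ and the values of $\xi$ and~$\zeta$ at one point.
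{\rm(ii)} If $a=0$ and $\xi\equiv0$, then $Q=0$.
\end{lemma}

\begin{proof}
(i) On a line $v=v_0$, Eqs.~\eqref{eq:Det} form a linear system of first-order ordinary differential equations
for $\xi(x)$ and $\zeta(x,v_0)$, which can be solved for the derivatives since $f\ne0$.
Together with~$b$, these two functions determine~$\chi'$.

(ii) Wherever $\zeta\ne0$, the first equation in~\eqref{eq:Det} gives $f_v=0$,
and then the $v$-derivative of the second one gives $g_{vv}=0$, which is excluded.
Hence $\zeta\equiv0$, that is, $b=\chi'=0$, and the second equation gives $c=0$.
\end{proof}

By part~(i), $\dim\hh\leqslant5$ and restriction to a smaller rectangle is injective.
We may therefore choose the rectangle so that further shrinking does not change~$\hh$.

Case numbers below refer to Table~\ref{tab:List}.
The restrictions printed under the table are disregarded until Section~\ref{sec:Result}.

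\begin{lemma}\label{lem:OneField}
Up to equivalence and a constant factor, any nonzero $Q\in\hh$ is the vector field of one of Cases~1--5,
and then $f$ and~$g$ have the form given in that case.
\end{lemma}

\begin{proof}
The transformation $\tilde u=u+c_4t^2+\psi(x)$ replaces $c$ by $c+(2a-b)c_4$ and $\chi$ by $\chi+\xi\psi'-b\psi$.
We can thus remove~$c$ unless $b=2a$, and remove~$\chi$ unless $b=0$ and $\xi\equiv0$.
A scaling of~$u$ normalizes a nonzero~$c$, and a change of~$x$ turns a nonzero~$\xi$ into any nonzero constant.

If $b\ne0$, we take $b=1$ and obtain Case~1 if $c$ cannot be removed and Case~2 otherwise.
If $b=0$ and $a\ne0$, we take $a=1$. For $\xi\ne0$ this is Case~3.
For $\xi\equiv0$ we have $\chi'f_v=-2f\ne0$, and $\tilde x=-\chi$ gives Case~4.
If $a=b=0$, then $\xi\ne0$ by Lemma~\ref{lem:Basic}(ii), which is Case~5.
For all five vector fields $\xi'=\zeta_x=0$, so that Eqs.~\eqref{eq:Det} are uncoupled.
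Integration along $\xi\p_x+\zeta\p_v$ gives the listed $f$ and~$g$.
\end{proof}

Singular symmetries can be detected inside~$\hh$.

\begin{lemma}\label{lem:Singular}
An equation has a singular symmetry if and only if $\hh$ contains an element with $(a,b,\xi)=(2,1,0)$.
Such an equation is equivalent to one with $f=\pm v^{-4}$ and $g=G(x)v^{-3}$.
All Lie symmetries of the latter are spanned by the regular ones and $t^2\p_t+tu\p_u$.
\end{lemma}

\begin{proof}
The commutator of~$\p_t$ with a symmetry having $\tau''=2$ is $\tau'\p_t+(u+\eta_t)\p_u$,
which is an element of the required kind.
Conversely, Lemma~\ref{lem:OneField} reduces such an element to Case~2 with $\ve=0$ and $p=-2$,
where $f=F(x)v^{-4}$ and $g=G(x)v^{-3}$.
A change of~$x$ with $\varphi'=|F|^{1/2}$ preserves this form and makes $F=\pm1$.
The flow of $t^2\p_t+tu\p_u$ is $\tilde t=t/r$, $\tilde x=x$, $\tilde u=u/r$ with $r=1-\lambda t$.
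For it, \eqref{eq:AdmRule} reads $\tilde v=v/r$, $\tilde f=r^4f$, $\tilde g=r^3g$, so that it preserves the equation.
\end{proof}

\section{Classification of regular extensions}\label{sec:Regular}

It remains to find the equations with $\dim\hh\geqslant2$. Put
\[
\nn=\{Q\in\hh\mid a=b=0\}.
\]
Every commutator of vector fields~\eqref{eq:Q} has $a=b=0$. Hence $[\hh,\hh]\subset\nn$, and $\nn$ is an ideal of~$\hh$.

\begin{lemma}\label{lem:Abelian}
If $\nn=0$ and $\dim\hh\geqslant2$, then up to equivalence the equation and a basis of~$\hh$ are those of
Case~7 with $p\ne0$ or of Case~8.
\end{lemma}

\begin{proof}
The algebra~$\hh$ is Abelian and the map $Q\mapsto(a,b)$ is injective.
Hence $\hh$ has a basis $Q^1$, $Q^2$ with $(a,b)=(1,0)$ and $(0,1)$, respectively.
We put $Q^1$ into the form of Case~3 or~4 and write $Q^2=\xi\p_x+(u+ct^2+\chi)\p_u$.

For $Q^1=t\p_t-\p_x$, the condition $[Q^1,Q^2]=-\xi'\p_x+(2ct^2-\chi')\p_u\in\mathfrak g^\cap$
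gives $c=\chi''=0$ and $\xi=-p=\const$. Here $p\ne0$ by Lemma~\ref{lem:Basic}(ii).
The transformation $\tilde u=u+\chi$ removes~$\chi$ and preserves~$Q^1$ modulo~$\mathfrak g^\cap$.
Eqs.~\eqref{eq:Det} for~$Q^2$ become $vF'=2pF$ and $vG'=(2p+1)G$.

For $Q^1=t\p_t-x\p_u$, the condition $[Q^1,Q^2]=(2ct^2+\xi-x)\p_u\in\mathfrak g^\cap$
gives $c=0$ and, after a shift of~$x$, $\xi=x$.
A transformation $\tilde u=u+\psi(x)$ removes~$\chi$ and preserves~$Q^1$.
Eqs.~\eqref{eq:Det} for~$Q^2$ become $xF'=2F$ and $xG'=G$.

After integration and a scaling of~$t$ we obtain Cases~7 and~8.
\end{proof}

We call an equation \emph{reduced} if it has the form
\begin{equation}\label{eq:Reduced}
u_{tt}=F(v)u_{xx}+G(v)+2\gamma x,\qquad \gamma=\const,
\end{equation}
and \emph{all} elements of~$\hh$ satisfy $\xi''=\chi''=0$.
Any equation~\eqref{eq:Reduced} admits $P=\p_x+\gamma t^2\p_u$.
The next lemma is the main step of the proof.

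\begin{lemma}\label{lem:Key}
Every equation with $\nn\ne0$ is equivalent to a reduced one.
Any equivalence transformation between two reduced equations has $\varphi''=\psi''=0$.
\end{lemma}

\begin{proof}
The commutator of two elements of~$\nn$ has $a=b=c=0$.
By Lemma~\ref{lem:Basic}(i), $\dim[\nn,\nn]\leqslant2$, and so $\nn$ is solvable.
The last nonzero term~$\mathfrak a$ of its derived series is an Abelian ideal of~$\hh$.
By Lemma~\ref{lem:OneField} we can assume that the equation has the form~\eqref{eq:Reduced} and that $P\in\mathfrak a$.
For any $Q\in\hh$,
\[
[P,Q]=\xi'\p_x+\big((b-2a)\gamma t^2+\chi'\big)\p_u.
\]
If $Q\in\mathfrak a$, this commutator vanishes in~$\hh$.
Then $\xi$ is constant, and $Q-\xi P=0$ by Lemma~\ref{lem:Basic}(ii).
Thus $\mathfrak a=\langle P\rangle$.
For an arbitrary $Q\in\hh$ the commutator is therefore a multiple of~$P$ modulo~$\mathfrak g^\cap$,
and so $\xi'$ and~$\chi'$ are constants.

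For any reduced equation, the map $Q\mapsto\xi\p_x$ embeds~$\nn$ into $\langle\p_x,x\p_x\rangle$
by Lemma~\ref{lem:Basic}(ii).
Hence $\nn=\langle P\rangle$ or $[\nn,\nn]=\langle P\rangle$, and in both cases $\mathfrak a=\langle P\rangle$.
An equivalence transformation between reduced equations thus maps $\langle P\rangle$ to $\langle\tilde P\rangle$.
As the image of~$P$ is $\varphi'\p_{\tilde x}+(c_2\gamma t^2+\psi')\p_{\tilde u}$,
the derivatives $\varphi'$ and~$\psi'$ are constants.
\end{proof}

Conversely, the transformations~\eqref{eq:Equiv} with $\varphi''=\psi''=0$ map reduced equations to reduced ones.
They act by
\begin{equation}\label{eq:Affine}
\tilde v=Kv+L,\quad \tilde F=AF,\quad \tilde G=BG+C,\quad \tilde\gamma=\frac{B^2}{AK}\gamma,
\end{equation}
where $A=\varphi'^2/c_1^2$, $B=c_2/c_1^2$ and $K=c_2/\varphi'$.
The five constants in~\eqref{eq:Affine} take all values with $A>0$ and $BK\ne0$.

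\begin{lemma}\label{lem:Reduced}
If $\nn\ne0$ and $\dim\hh\geqslant2$, then up to equivalence the equation and a basis of~$\hh$ are those of
one of Cases~9--17, 20 and~21.
\end{lemma}

\begin{proof}
Let the equation be reduced. Then $\zeta=\kappa v+d$ with constants $\kappa$ and~$d$ for every $Q\in\hh$.
Put $p=\xi'-a$ and $q=b-2a$. Modulo~$P$ we have
\begin{equation}\label{eq:AffineQ}
Q=(\kappa+p-q)t\p_t+(\kappa+2p-q)x\p_x+\big((2\kappa+2p-q)u+ct^2+dx\big)\p_u,
\end{equation}
and \eqref{eq:Det} identifies $\hh/\langle P\rangle$ with the space of tuples $(\zeta,p,q,c)$ satisfying
\begin{equation}\label{eq:ODEs}
\zeta F'=2pF,\qquad \zeta G'=qG+2c,\qquad \gamma(\kappa+2p-2q)=0.
\end{equation}
A nonzero solution with $\zeta=0$ exists exactly when $g$ is constant, and it is unique up to a factor.
We then set $g=0$, and this solution is $t\p_t+x\p_x+u\p_u$.
If there are no solutions with $\zeta\ne0$, we have Case~9.

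Otherwise, all the functions~$\zeta$ that occur are proportional.
Indeed, they are constant multiples of $F/F'$ if $F'\ne0$.
If $F'\equiv0$, they are constant multiples of $G'/G''$, since $\zeta G''=(q-\kappa)G'$.
Hence $\dim\hh=3$ if $g$ is constant, and $\dim\hh=2$ if it is not.
Scaling~$Q$ and shifting~$v$, we make $\zeta=v$ or $\zeta=1$, and we put $s=\ln|v|$ or $s=v$, respectively.
Up to a removable constant in~$G$, Eqs.~\eqref{eq:ODEs} give
\[
F=\alpha e^{2ps},\qquad
G=\beta e^{qs},\ \ c=0\quad\text{if}\ \ q\ne0,\qquad
G=2\beta s,\ \ c=\beta\quad\text{if}\ \ q=0.
\]
For $\zeta=1$, nonlinearity excludes $p=q=0$, and a scaling of~$v$ makes $p=1$ or $(p,q)=(0,-1)$.
It remains to normalize the constants $\alpha$, $\beta$ and~$\gamma$ by~\eqref{eq:Affine}.

Let $\gamma=0$. We make $\alpha=\pm1$ and $\beta\in\{0,1\}$.
For $\zeta=v$ we obtain Case~20 if $\beta=0$, and Cases~14 and~16 if $\beta=1$.
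For $\zeta=1$ we obtain Case~21 if $\beta=0$, and Cases~10, 11 and~13 if $\beta=1$.

Let $\gamma\ne0$, so that $q=p+\kappa/2$.
If $q\ne0$ or $\beta=0$, we take $A=1/|\alpha|$ and $B^2=A/|\gamma|$ with $B\beta\geqslant0$.
This gives Case~12 for $\zeta=1$, where we take $K=1$, and Case~15 for $\zeta=v$, where we take $K=\gamma/|\gamma|$.
If $q=0$ and $\beta\ne0$, then $\zeta=v$ and $p=-1/2$, and the choice $B=1/\beta$, $AK=B^2\gamma$ gives Case~17.

In each case the listed basis is obtained from $P$ and~\eqref{eq:AffineQ}.
\end{proof}

\section{Result of group classification}\label{sec:Result}

\begin{table}[tb]\footnotesize\renewcommand{\arraystretch}{1.3}
\caption{Lie symmetry extensions of $\mathfrak g^\cap=\langle\p_t,\p_u,t\p_u\rangle$
in the class~\eqref{eq:Class}\label{tab:List}}
\begin{center}
\begin{tabular}{|r|l|l|l|}
\hline
N &\hfil $f$ &\hfil $g$ &\hfil Basis of extension\\
\hline
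1 & $F(\omega)v^{-1}$ & $G(\omega)+2\ln|v|$ & $t\p_t+2\ve\p_x+2(u+t^2)\p_u$\\
2 & $F(\omega)|v|^{2p}$ & $G(\omega)|v|^{2p}v$ & $-pt\p_t+\ve\p_x+u\p_u$\\
3 & $F(v)e^{2x}$ & $G(v)e^{2x}$ & $t\p_t-\p_x$\\
4 & $F(x)e^{2v}$ & $G(x)e^{2v}$ & $t\p_t-x\p_u$\\
5 & $F(v)$ & $G(v)+2\ve x$ & $\p_x+\ve t^2\p_u$\\
\hline
6 & $\delta v^{-4}$ & $G(x)v^{-3}$ & $t^2\p_t+tu\p_u$,\ \ $2t\p_t+u\p_u$\\
7 & $\delta e^{2x}|v|^{2p}$ & $\nu e^{2x}|v|^{2p}v$ & $p\p_x-u\p_u$,\ \ $t\p_t-\p_x$\\
8 & $\delta x^2e^{2v}$ & $\nu xe^{2v}$ & $x\p_x+u\p_u$,\ \ $t\p_t-x\p_u$\\
9 & $F(v)$ & $0$ & $\p_x$,\ \ $t\p_t+x\p_x+u\p_u$\\
10 & $\delta$ & $e^{-v}$ & $\p_x$,\ \ $t\p_t+x\p_x+(u+x)\p_u$\\
11 & $\delta e^{2v}$ & $2v$ & $\p_x$,\ \ $t\p_t+2x\p_x+(2u+x+t^2)\p_u$\\
12 & $\delta e^{2v}$ & $\nu e^{v}+2\hat\delta x$ & $\p_x+\hat\delta t^2\p_u$,\ \ $x\p_x+(u+x)\p_u$\\
13 & $\delta e^{2v}$ & $e^{qv}$ & $\p_x$,\ \ $(1-q)t\p_t+(2-q)x\p_x+((2-q)u+x)\p_u$\\
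14 & $\delta|v|^{2p}$ & $|v|^q$ & $\p_x$,\ \ $(1+p-q)t\p_t+(1+2p-q)x\p_x+(2+2p-q)u\p_u$\\
15 & $\delta|v|^{2p}$ & $\nu|v|^{p+1/2}+2x$ & $\p_x+t^2\p_u$,\ \ $t\p_t+(1+2p)x\p_x+(3+2p)u\p_u$\\
16 & $\delta|v|^{2p}$ & $2\ln|v|$ & $\p_x$,\ \ $(1+p)t\p_t+(1+2p)x\p_x+(2(1+p)u+t^2)\p_u$\\
17 & $\nu v^{-1}$ & $2\ln|v|+2x$ & $\p_x+t^2\p_u$,\ \ $t\p_t+2(u+t^2)\p_u$\\
\hline
18 & $\delta v^{-4}$ & $v^{-3}$ & $t^2\p_t+tu\p_u$,\ \ $2t\p_t+u\p_u$,\ \ $\p_x$\\
19 & $\delta v^{-4}$ & $\nu x^{-1}v^{-3}$ & $t^2\p_t+tu\p_u$,\ \ $2t\p_t+u\p_u$,\ \ $2x\p_x+u\p_u$\\
20 & $\delta|v|^{2p}$ & $0$ & $\p_x$,\ \ $t\p_t+x\p_x+u\p_u$,\ \ $pt\p_t-u\p_u$\\
21 & $\delta e^{2v}$ & $0$ & $\p_x$,\ \ $t\p_t+x\p_x+u\p_u$,\ \ $t\p_t-x\p_u$\\
\hline
22 & $\delta v^{-4}$ & $0$ & $t^2\p_t+tu\p_u$,\ \ $2t\p_t+u\p_u$,\ \ $\p_x$,\ \ $2x\p_x+u\p_u$\\
\hline
\end{tabular}
\end{center}
Notation: $v=u_x$, $\omega=x-\ve\ln|v|$, $\ve\in\{0,1\}$, $\delta,\hat\delta\in\{-1,1\}$, $p,q,\nu\in\mathbb R$.\\[.5ex]
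Restrictions.
Case~2: $p\ne0,-2$ if $\ve=0$.
Case~7: $p\ne0,-2$ and $\nu(p+1)\ne\delta$.
Case~8: $\nu\ne\delta$.
Case~12: $\nu\geqslant0$.
Case~13: $q\ne0$.
Case~14: $q\ne0$ and $(p,q)\ne(0,1),(-1,-1),(-2,-3)$.
Case~15: $\nu\geqslant0$, $(p,\nu)\ne(0,0)$, and $\nu=0$ if $p=-1/2$.
Cases~17 and~19: $\nu\ne0$.
Case~20: $p\ne0,-2$.
\end{table}

\begin{theorem}\label{thm:Main}
Table~\ref{tab:List} is a complete list of inequivalent Lie symmetry extensions of the kernel algebra~$\mathfrak g^\cap$
in the class~\eqref{eq:Class}, with respect to both $G^\sim$-equivalence and general point equivalence.
More precisely:
\begin{enumerate}\itemsep=0ex
\item[\rm(i)]
Every equation whose maximal Lie invariance algebra differs from~$\mathfrak g^\cap$ is equivalent to an equation from the table
whose maximal Lie invariance algebra is spanned by~$\mathfrak g^\cap$ and the listed vector fields.
\item[\rm(ii)]
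The listed extension is maximal for all allowed constants in Cases~7, 8 and 10--22,
and for general functions $F$ and~$G$ in Cases~1--6 and~9.
\item[\rm(iii)]
Equations from different cases for which the listed extensions are maximal are inequivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Equiv} it suffices to consider $G^\sim$-equivalence.
Lemmas~\ref{lem:OneField}, \ref{lem:Abelian} and~\ref{lem:Reduced} give all equations with $\hh\ne0$,
each with a basis of~$\hh$.
We first determine which values of the constants occur, and then add the singular symmetries.

\emph{Values of the constants.}
By these lemmas $\dim\hh\leqslant3$, with equality exactly for the equations that are equivalent to
$(f,g)=(\delta|v|^{2p},0)$, $p\ne0$, or to $(f,g)=(\delta e^{2v},0)$.
In Cases~7, 8 and 10--17, either $f_v=0$ and so $\dim\hh=2$, or $f=E(x)|v|^{2p}$ with $p\ne0$, or $f=E(x)e^{2v}$.
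By~\eqref{eq:Equiv}, an equivalence of the above kind exists in the last two situations
if and only if, respectively, the following systems can be solved for $\varphi$, $\psi$ and~$c_2$:
\begin{alignat*}{3}
&\psi'=0,\quad&&|\varphi'|^{2p+2}E=\const,\quad&&g+\varphi''vf/\varphi'=\const;\\
&\varphi'=c_2,\quad&&e^{-2\psi'/c_2}E=\const,\quad&&g-\psi''f/c_2=\const.
\end{alignat*}
For $p\ne-1$ the first system is solvable exactly when $g-E'vf/(2(p+1)E)$ is constant.
For $p=-1$ it is solvable exactly when $E$ is constant and $g=\sigma(x)/v+\const$.
The second system is solvable exactly when $g-E'f/(2E)$ is constant.
Hence the listed vector fields span~$\hh$ in these cases except for
$\nu(p+1)=\delta$ in Case~7, $\nu=\delta$ in Case~8 and $(p,q)=(-1,-1)$ in Case~14.
These values are excluded in the table.

\emph{Singular symmetries.}
By Lemma~\ref{lem:Singular} we have to look for elements of~$\hh$ with $(a,b,\xi)=(2,1,0)$.
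If $\dim\hh=1$, this means Case~2 with $\ve=0$ and $p=-2$, which that lemma turns into Case~6.
Case~8 has no such element, and Case~7 has one exactly when $p=-2$.
The change $\tilde x=e^x$ then gives Case~19 with $\nu+\delta$ in place of~$\nu$.
For a reduced equation, \eqref{eq:AffineQ} requires $\kappa=1$, $p=-2$ and $q=-3$, and then $\gamma=0$ by~\eqref{eq:ODEs}.
This selects Case~14 with $(p,q)=(-2,-3)$ and Case~20 with $p=-2$, which become Cases~18 and~22.
The reflection $\tilde x=-x$ takes care of the sign of~$v$ in Case~18 and of the sign of~$x$ in Case~19.

The other restrictions in the table either exclude linear equations
or record the case distinctions and normalizations of Lemma~\ref{lem:Reduced}.
This proves~(i), and also (ii) for the cases without arbitrary functions.

\emph{Arbitrary functions.}
By~(i), an equation with an extension of dimension at least two is equivalent to one from Cases~6--22.
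In view of~\eqref{eq:Equiv}, for each fixed~$x$ the function~$f$ is then a constant multiple of a power or an exponential
of an affine function of~$v$, unless the extension is that of Case~9.
In the latter situation $g$ is, for each fixed~$x$, a linear combination of $1$, $f$ and~$vf$.
In Cases~3 and~5, and in Cases~1 and~2 with $\ve=1$, the functions $f$ and~$g$ are arbitrary on a line $x=\const$,
and so in general they have neither property.
Likewise, a general~$F$ in Case~9 lacks the first property.

In the remaining cases $f=E(x)|v|^{2p}$ with $p\ne0$ or $f=E(x)e^{2v}$.
The first equation in~\eqref{eq:Det} becomes, respectively,
\[
\chi'=0,\quad 2(p+1)\xi'-\frac{E'}E\xi=2(a+pb)
\qquad\text{or}\qquad
\xi'=b,\quad 2\chi'+\frac{E'}E\xi=2(b-a).
\]
For a fixed~$E$, with $E'\ne0$ if $p=-1$, this confines~$Q$ to a finite-dimensional space that does not depend on~$G$.
By Lemma~\ref{lem:Basic}(ii), an element of~$\hh$ that is not proportional to the listed one has $\xi\not\equiv0$,
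and for it the second equation in~\eqref{eq:Det} is a first-order ordinary differential equation for~$G(x)$.
Thus $\dim\hh=1$ unless $G$ belongs to a family depending on finitely many constants.
Together with Lemma~\ref{lem:Singular}, this completes the proof of~(ii).

\emph{Inequivalence.}
The dimension of~$\hh$, the existence of a singular symmetry and the vanishing of~$\nn$ are invariants.
They separate each of Cases~6, 18, 19 and~22 from all other cases,
and they separate the groups 1--5, 7--8, 9--17 and 20--21 from each other.
Cases~1--5 differ in the vanishing of $a$, $b$ or~$\xi$, or in whether $c$ can be removed.
Cases~7 and~8 differ in the type of dependence of~$f$ on~$v$.
The equations in the last two groups are reduced, so that by Lemma~\ref{lem:Key} only~\eqref{eq:Affine} can relate them.
Within each of these groups, any two cases differ in the vanishing of~$\gamma$ or in the type
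(constant, linear, power, exponential or logarithmic) of $F$ or~$G$.
These features are preserved by~\eqref{eq:Affine}, which proves~(iii).
\end{proof}

\begin{remark}\label{rem:Correction}
Table~1 of~\cite{bihl12} contains only the values $\nu=1$ in Case~12, $\nu\in\{0,1\}$ in Case~15 and $\nu=\pm1$ in Case~17.
The other values cannot be reduced to these.
Indeed, in the notation of Lemma~\ref{lem:Reduced}, a transformation~\eqref{eq:Affine} within Case~12 has
$K=1$, $\tilde\alpha=Ae^{-2L}\alpha$ and $\tilde\beta=Be^{-L}\beta$.
Within Case~15 or~17 it has $L=0$, $\tilde\alpha=A|K|^{-2p}\alpha$ and $\tilde\beta=B|K|^{-p-1/2}\beta$.
In each case it preserves the ratio $\beta^2/|\alpha\gamma|$,
which equals $\nu^2$ in Cases~12 and~15 and $1/|\nu|$ in Case~17.
By Theorem~\ref{thm:Equiv} and Lemma~\ref{lem:Key}, $|\nu|$ is therefore invariant under all admissible transformations.
For example, the equation
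\[
u_{tt}=e^{2u_x}u_{xx}+2x
\]
has the extension $\langle\p_x+t^2\p_u,\,x\p_x+(u+x)\p_u\rangle$
but is not equivalent to any equation listed in~\cite{bihl12} with an extension of dimension at least two.
The reason is that, for $\gamma\ne0$, scalings cannot normalize $\alpha$, $\beta$ and~$\gamma$ independently.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

We have derived the group classification of the class~\eqref{eq:Class} from a single computation with point transformations.
Three parts of the proof in~\cite{bihl12} are no longer needed.
The integration of the exceptional admissible transformations (Section~9 there) is replaced by the substitution $t=t_0$.
The second analysis of determining equations and the separate classification of the exceptional subclass (Section~8)
are replaced by differentiation at the identity and by Lemma~\ref{lem:Singular}.
The special treatment of $f=\pm u_x^{-2}$ and the lists of candidate extensions with $\nn\ne0$
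of dimensions two and three (Section~10) are replaced by Lemma~\ref{lem:Key}.
Since that lemma controls the whole algebra~$\hh$, the constants are normalized only once, in the equation itself.
This is how the three additional parameters become visible.

The solvability used in Lemma~\ref{lem:Key} has a geometric explanation.
By~\eqref{eq:Equiv}, equivalence transformations change the coframe
\[
|f|^{-1/2}\,\mathrm dx,\qquad |f|^{-1/2}(f\,\mathrm dv+g\,\mathrm dx)
\]
on the $(x,v)$-plane by a constant triangular matrix.
Lemma~\ref{lem:Basic}(i) reflects the classical fact that an infinitesimal automorphism of a coframe
is determined by its value at one point~\cite{koba72}.
It would be interesting to know whether such coframes can shorten the group classification of other classes
whose arbitrary elements depend on two variables.

\end{document}
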